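\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\inv}{\mathrm{inv}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cG}{{\cal G}}

\title{On connectivity of binary tables by adjacent moves and
fragmentation of the ring-exchange model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n\times n$ binary tables with fixed row and column sums under
switches of adjacent $2\times 2$ subtables. The connected components are
the Krylov sectors of the ring-exchange model on the square lattice. We
first show that the switches preserve a quadratic statistic, which we
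call the twist. We then prove that, near density $1/2$, the marginals and
the twist determine the component of almost every table. For a uniformly
random table the component occupies a fraction of order $n^{-2}$ of the
fiber. Thus the model is not weakly fragmented, but its typical sectors
are smaller than the fibers only by a polynomial factor.
\end{abstract}

\section{Introduction}

\cite{ryser} showed that two binary tables with the same row and column
sums, i.e.\ two tables in the same fiber, are connected by switches of
$2\times 2$ subtables. Random walks with these switches are used for
exact tests of the Rasch model \citep{besag-clifford}. The switches which
involve two adjacent rows and two adjacent columns already generate the
lattice of all moves, but they do not connect all fibers. For tables with
unbounded entries, their connectivity was studied through primary
decomposition by \cite{des} and \cite{hosten-sullivant}.

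For binary tables the adjacent switch is the ring exchange of hard-core
particles on the square lattice \citep{pbf}. In that setting a fiber is
called a symmetry sector and a connected component is called a Krylov
sector. A model whose fibers split into many components is said to be
weakly fragmented if one component contains almost all of a typical
fiber, and strongly fragmented if every component contains a vanishing
fraction of it \citep{sala,khemani}. In the standard examples of strong
fragmentation this fraction is exponentially small. For one-dimensional
dipole-conserving models the boundary between the two cases was studied
by \cite{pozderac}. For the ring-exchange model \cite{khudorozhkov}
constructed exponentially many frozen tables, as well as frozen shields
which separate active regions. These constructions do not give the size
of the component of a typical table. To our knowledge it has been open
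whether the model is weakly or strongly fragmented.

In this paper we answer this question for square tables with free
boundary. We find one conserved statistic besides the marginals, the
twist. We then prove that two tables with the same marginals and the same
twist are connected whenever both satisfy an explicit regularity
condition, which holds for almost all tables. It follows that a typical
component occupies a fraction of order $n^{-2}$ of its fiber. We also
show that one further type of local switch connects almost all of a
typical fiber. Our connectivity results need the density to be close to
$1/2$, and we leave other densities open.

The proofs use several known ideas. Inversions of binary matrices and
their behavior under switches were considered by \cite{ghebleh}. After
subtraction of a checkerboard, our moves become a planar version of the
deposition and evaporation of \cite{barma}. The use of groups for local
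moves goes back to \cite{conway-lagarias}. Our group of strips is modeled
on the domino group of \cite{saldanha}, and we borrow the word ``twist''
from the analogous invariant of three-dimensional domino tilings. Growing
a rectangle from a rare seed is the standard argument of bootstrap
percolation \citep{aizenman-lebowitz}, which \cite{toninelli} applied to
conservative lattice gases.

The rest of the paper is arranged as follows. In Section \ref{sec:twist}
we define the twist and give two lemmas on composing adjacent moves. In
Section \ref{sec:bounded} we classify tables which differ from the
checkerboard in a bounded number of cells. In Section \ref{sec:main} we
state the main theorem and its consequences for random tables. Section
\ref{sec:remarks} contains some open problems. The longer proofs are
collected in the Appendix.

\section{Adjacent moves and the twist}
\label{sec:twist}

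A {\em rectangle} is a product of two finite intervals of $\mathbb Z$,
and a {\em line} is a row or a column. An {\em array} is an integer
valued function on a rectangle, extended by zero outside it. A {\em
table} is an array with entries in $\{0,1\}$. We write $\|v\|$ for the
$L_1$ norm and $e_{ij}$ for the unit array at the cell $(i,j)$. An array
is {\em neutral} if all its line sums vanish. A {\em basic move} is an
array $\pm u$, where
\begin{equation}
\label{eq:basic}
u=e_{i_1j_1}+e_{i_2j_2}-e_{i_1j_2}-e_{i_2j_1},\qquad i_1<i_2,\ j_1<j_2 .
\end{equation}
It is {\em adjacent} if $i_2=i_1+1$ and $j_2=j_1+1$. Two tables on a
rectangle $R$ are {\em connected} if one is reached from the other by
adding adjacent moves, passing only through tables on $R$.

For arrays $v,v'$ define
\[
\inv(v)=\sum_{i<i',\ j>j'}v_{ij}v_{i'j'},\qquad
\langle v,v'\rangle=\sum_{(i-i')(j-j')<0}v_{ij}v'_{i'j'} .
\]
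Then $\inv(v+v')=\inv(v)+\inv(v')+\langle v,v'\rangle$. For $u$ in
(\ref{eq:basic}) let $w^u_{ij}$ be $1$ in the interior of
$[i_1,i_2]\times[j_1,j_2]$, $1/4$ at its corners, $1/2$ at its other
boundary cells, and $0$ outside it.

\begin{lemma}
\label{lem:form}
{\rm (a)} If $v$ is neutral and supported in a rectangle $Q$, and $v'$
vanishes on $Q$, then $\langle v,v'\rangle=0$.

{\rm (b)} For $u$ in (\ref{eq:basic}) we have
$\langle u,e_{ij}\rangle=\frac12u_{ij}-2w^u_{ij}$.
\end{lemma}

\begin{proof}
Let $(i',j')\notin Q$. If the row $i'$ does not meet $Q$, then for
$(i,j)\in Q$ the condition $(i-i')(j-j')<0$ depends only on $j$.
Otherwise the column $j'$ does not meet $Q$ and the condition depends
only on $i$. This gives (a). For (b) write the indicator of the condition
as $(s^2t^2-st)/2$, where $s=\sgn(i'-i)$ and $t=\sgn(j'-j)$. Summed
against $u_{i'j'}$, the term $s^2t^2$ gives $u_{ij}$ and the term $st$
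gives $4w^u_{ij}$.
\end{proof}

\begin{theorem}
\label{thm:twist}
Connected tables have the same {\em twist}
\[
T(x)=\inv(x)+\sum_{i,j}ij\,x_{ij}.
\]
More generally, if $u$ is as in (\ref{eq:basic}) and both $x$ and $x+u$
are tables, then
\begin{equation}
\label{eq:change}
T(x+u)-T(x)=-2\sum_{i,j}w^u_{ij}\Big(x_{ij}-\frac12\Big).
\end{equation}
\end{theorem}

\begin{proof}
We have $\sum u_{ij}x_{ij}=-2$, $\inv(u)=1$ and
$\sum ij\,u_{ij}=(i_2-i_1)(j_2-j_1)=\sum w^u_{ij}$. Hence
(\ref{eq:change}) follows from Lemma \ref{lem:form}(b). If $u$ is
adjacent, then $w^u$ is supported on four cells and equals $1/4$ there.
Exactly two of these cells contain a one, so the right-hand side is zero.
\end{proof}

As an example consider permutation matrices. The permutations $123$,
$213$, $132$ have twist $14$, and $321$, $231$, $312$ have twist $13$.
These are the two components of the fiber. On the other hand, $2413$ and
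$3142$ both have twist $28$ and admit no adjacent move. Therefore the
twist does not determine the component of every table.

It is convenient to compare a table with the checkerboard $\chi$, where
$\chi_{ij}=1$ for odd $i+j$ and $\chi_{ij}=0$ for even $i+j$. We call
$\xi=x-\chi$ the {\em pattern} of $x$. Thus a pattern is an array with
$\xi_{ij}\in\{0,(-1)^{i+j}\}$. Its nonzero cells are {\em defects} and
its other cells are {\em clean}. An adjacent move either fills a clean
$2\times2$ square with defects or empties a square of four defects. For
an array $v$ put
\[
\tau(v)=\inv(v)-\sum_{i,j\ \mathrm{even}}v_{ij}.
\]
Translations by vectors with even coordinates preserve $\tau$, and
\begin{equation}
\label{eq:tau}
\tau(v+v')=\tau(v)+\tau(v')+\langle v,v'\rangle,\quad
|\tau(v)|\le\|v\|^2,\quad |\langle v,v'\rangle|\le\|v\|\,\|v'\| .
\end{equation}
A basic move $u$ satisfies $0\le\tau(u)\le2$. A square of four defects
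has $\tau=0$, so adjacent moves preserve $\tau(\xi)$ by Lemma
\ref{lem:form}(a). The difference $T(x)-\tau(x-\chi)$ is an affine
function of $x$. Its linear part vanishes on the adjacent moves, which
span the neutral arrays. Hence it is constant on each fiber, and we may
use $\tau$ in place of $T$. The line sums of a pattern together with its
value of $\tau$ form its {\em signature}.

In the next two lemmas we replace one move by several adjacent moves
whose entries in auxiliary cells cancel. This device was used for
logistic regression by \citet[proof of Theorem 1]{hty}.

\begin{lemma}
\label{lem:delete}
Suppose that two patterns are both clean on the same two adjacent columns
(or rows). Deleting these lines does not change $\tau$. If the patterns
are connected after the deletion, then they are connected before it.
\end{lemma}

\begin{proof}
The deletion preserves the order and the parity of the remaining lines,
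and hence $\tau$. We only need to imitate a move across the deleted
columns $j,j+1$. To fill two rows of the columns $j-1,j+2$, we fill the
square in the columns $j-1,j$, fill the square in the columns $j+1,j+2$,
and empty the square in the columns $j,j+1$. To empty them we reverse
these steps.
\end{proof}

Now let $R$ be obtained from a rectangle $R_0$ by adding $s\ge1$ columns
on one side, and let $S$ be the signature of a pattern on $R$. A {\em
filling} is a pattern $y$ on the added columns whose column sums are
those in $S$. For a pattern $u$ on $R_0$, the number
$\langle u,y\rangle$ depends only on $y$ and the row sums of $u$. Hence
$u+y$ has signature $S$ if and only if $u$ has a certain signature
$S(y)$. If $s\ge2$, we assume that each added column, viewed as a table,
contains both a zero and a one.

\begin{lemma}
\label{lem:extend}
Let $\cP$ be a set of patterns on $R_0$ in which any two members with the
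same signature are connected. Suppose that for every filling $y$, and
every two neighboring cells in the column of $R_0$ next to the added
columns, there is $u\in\cP$ such that
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[{\rm (a)}] $u$ has signature $S(y)$ and is clean at the two cells,
\item[{\rm (b)}] making the two cells defects gives a member of $\cP$.
\end{enumerate}
Then all patterns on $R$ with signature $S$ whose restriction to $R_0$
lies in $\cP$ are connected. The same holds for added rows.
\end{lemma}

\begin{proof}
For a fixed filling $y$ the patterns in question lie in one component
$[y]$. Number the added columns starting from $R_0$. We show by induction
on $l$ that $[y]=[y']$ if $y$ and $y'$ differ only in the $l$-th column.
Binary columns with equal sums are related by exchanges of a neighboring
zero and one. So we may assume that $y'$ is obtained from $y$ by turning
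two clean cells of this column, in the rows $i,i+1$, into defects.

If $l=1$, choose $u$ for $y$ and these two rows. Filling the square
across the boundary of $R_0$ takes $u+y$ to $u'+y'$ with $u'\in\cP$. If
$l>1$, rearrange the $(l-1)$-th column of $y$ so that it is clean in the
rows $i,i+1$. Then fill the square in the columns $l-1,l$. The resulting
filling differs from $y'$ only in the $(l-1)$-th column. Using the
inductive assumption twice, we obtain $[y]=[y']$. The statement for rows
follows by transposition.
\end{proof}

\section{Connectivity of patterns with a bounded number of defects}
\label{sec:bounded}

In this section we show that the signature is a complete invariant when
there is enough clean space. Fix an interval $I$ of $a\ge8$ rows. A {\em
strip} is a pattern on $I\times\{1,\dots,2l\}$, for some $l$, with zero
column sums. To {\em pad} a strip is to append an even number of clean
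columns on the right.

\begin{proposition}
\label{prop:strip}
Two strips with the same row sums and the same $\tau$ are connected after
padding to any sufficiently large common width. For every
$r\in\mathbb Z^I$ with $\sum r_i=0$ and every $t\in\mathbb Z$ there is a
strip with row sums $r$ and $\tau=t$.
\end{proposition}

\begin{proof}
Take the table of a strip and interchange zeros and ones in its odd
columns. A clean column becomes the indicator vector $E$ of the odd rows.
Every column becomes a binary vector with as many ones as $E$. We call
such vectors letters, so that strips are words of even length. Number the
rows $1,\dots,a$ from the top. If a letter $C$ has entries $(1,0)$ in the
rows $i,i+1$, let $f_iC$ be obtained by changing them to $(0,1)$. An
adjacent move replaces a subword $CC'$ by $(f_iC)(f_iC')$, or conversely.

Any two letters are related by the operations $f_i$ and their inverses.
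Hence $CC$ is connected to $DD$ for all letters $C,D$. Passing through
$DDD$, we see that $CCD$ is connected to $DCC$. Thus a pair of equal
letters can be changed and moved freely. Let $\Gamma$ be the monoid
generated by the letters with the relations
\[
CC=1,\qquad CC'=(f_iC)(f_iC').
\]
It is a group, and the words of even length form a subgroup $\Gamma^+$.
If two strips are equal in $\Gamma^+$, then they are connected after
sufficient padding. Indeed, an insertion of $CC$ can be imitated by
bringing in a pair $EE$ from the right end.

In particular the row sums $r$ and $\tau$ are functions on $\Gamma^+$. By
(\ref{eq:tau}) they define a homomorphism $\varphi$ into the group $H$ of
integer pairs $(r,t)$ with $\sum r_i=0$ and with the product
\[
(r,t)(r',t')=\Big(r+r',\ t+t'+\sum_{i>i'}r_ir'_{i'}\Big).
\]
It remains to show that $\varphi$ is bijective.

By the relations, $g_i=(f_iC)C$ does not depend on $C$. We have
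$f_iC=g_iC$, and therefore $g_1,\dots,g_{a-1}$ generate $\Gamma^+$. If
$|i-j|\ge2$, then $f_if_jC=f_jf_iC$ for a suitable $C$, so $g_i$ and
$g_j$ commute. Moreover $Cg_iC=g_i^{-1}$ for every letter $C$ with
different entries in the rows $i,i+1$. For $2\le i\le a-2$ take $C$ with
entries $(1,0,1,0)$ in the rows $i-1,\dots,i+2$, and let
$C'=f_{i-1}f_{i+1}C$. Conjugation by either of $C,C'$ inverts $g_i$.
Hence $C'C=g_{i-1}g_{i+1}$ commutes with $g_i$. With
$[g,h]=ghg^{-1}h^{-1}$ this gives
\[
[g_{i-1}^{\alpha},g_i^{\beta}]=[g_{i+1}^{-\alpha},g_i^{\beta}],
\qquad \alpha,\beta=\pm1 .
\]
So the set $\{[g_i^\alpha,g_{i+1}^\beta]^{\pm1}\mid\alpha,\beta=\pm1\}$
is the same for all $i$. Taking $i=1$, we see that its elements commute
with $g_j$ for $j\ge4$. Taking $i=a-2$, we see that they commute with
$g_j$ for $j\le a-4$. Hence they are central, and each of them is
$z^{\pm1}$, where $z=[g_1,g_2]$.

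It follows that every element of $\Gamma^+$ has the form
$g_1^{m_1}\cdots g_{a-1}^{m_{a-1}}z^m$. The vector of row sums of $g_i$
is $e_i-e_{i+1}$, and a computation in $H$ gives $\varphi(z)=(0,-1)$.
Therefore each element of $H$ is the image of exactly one such product.
\end{proof}

\begin{theorem}
\label{thm:local}
For every $N$ there is $M(N)$ with the following property. On a rectangle
with both sides at least $M(N)$, any two patterns with at most $N$
defects and the same signature are connected.
\end{theorem}

\begin{proof}
Let $\xi,\eta$ be the two patterns. We say that a line is clean if it is
clean in both. Among any $4N+2$ consecutive parallel lines two adjacent
ones are clean. By Lemma \ref{lem:delete} we may therefore reduce the
number of rows to $4N+8$ or $4N+9$. Every column, viewed as a table, then
contains a zero and a one.

Let $w=w(N)$ be an even number to be chosen below. If $M(N)$ is large,
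there are $w$ consecutive clean columns, the first of which is odd. They
form a rectangle $R_0$. By Lemma \ref{lem:delete} again, we may assume
that there are at most $4N+1$ columns on each side of $R_0$.

Fill the columns on both sides in any way with the given column sums, and
consider the signature which is then required on $R_0$. Its column sums
are zero. By (\ref{eq:tau}) its row sums and its value of $\tau$ are
bounded in terms of $N$, independently of $w$. By Proposition
\ref{prop:strip} all these signatures are realized by strips of width at
most some $w_0=w_0(N)$.

Let $\cP$ be the set of strips on $R_0$ with at most $w_0+1$ letters
other than $E$. By moving pairs $EE$ to the right end, we can turn each
of them into a padded strip of width at most $2w_0+3$. There are finitely
many strips of this width. Hence we can choose $w\ge w_0+4$ so that any
two members of $\cP$ with the same signature are connected. If we place
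the strips of width at most $w_0$ starting from the third column of
$R_0$, then conditions (a) and (b) of Lemma \ref{lem:extend} hold on both
sides. The restrictions of $\xi$ and $\eta$ to $R_0$ are zero and belong
to $\cP$.

We apply Lemma \ref{lem:extend} to $R_0$ and the columns on its right.
This connects $\xi$ to a pattern which agrees with $\eta$ on these
columns and whose restriction to $R_0$ is in $\cP$. A second application,
to $R_0$ and the columns on its left, connects this pattern to $\eta$.
\end{proof}

\section{Connectivity of fibers with balanced marginals}
\label{sec:main}

In this section we consider $n\times n$ tables, which typically have
defects in half of their cells. A rectangle has {\em order} $L$ if its
sides are $L,L$ or $L,L+1$. The following definition involves a small
constant $\varepsilon_0>0$ and a large constant $L_0$.

\begin{definition}
\label{def:regular}
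A rectangle $R$ of order $L$ is {\em balanced} for a table $x$ if
\[
\Big|\sum_{(i,j)\in J}\Big(x_{ij}-\frac12\Big)\Big|\le\varepsilon_0L
\]
for every set $J$ of consecutive cells in a line of $R$. An $n\times n$
table $x$ is {\em regular} if there is a chain of balanced rectangles
$R_0\subset R_1\subset\dots\subset R_m=\{1,\dots,n\}^2$ such that
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item $R_0$ has order at least $L_0$ and $x=\chi$ on $R_0$;
\item each rectangle is obtained from the previous one by adding a line.
\end{enumerate}
\end{definition}

Our main result is the following.

\begin{theorem}
\label{thm:main}
There are absolute constants $\varepsilon_0>0$ and $L_0$ such that two
regular $n\times n$ tables are connected if and only if they have the
same row sums, column sums and twist.
\end{theorem}

From now on these constants are fixed. We call a basic move {\em wide} if
$i_2=i_1+1$ and $j_2=j_1+2$.

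\begin{corollary}
\label{cor:wide}
Any two regular tables in the same fiber are connected by adjacent moves
and wide moves.
\end{corollary}

Both statements are proved in Appendix \ref{app:main}. We now turn to
random tables. Let $\cF(x)$ be the fiber of $x$, let $\cF^*(x)$ be the
set of tables in $\cF(x)$ with twist $T(x)$, and let $\cC(x)$ be the
component of $x$ under adjacent moves. Then
$\cC(x)\subset\cF^*(x)\subset\cF(x)$. For even $n$ let $\cF_0$ be the
fiber in which all line sums equal $n/2$.

\begin{theorem}
\label{thm:random}
Let $X$ be a random $n\times n$ table of one of the following kinds.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[{\rm (a)}] The entries are independent with means $p_{ij}$, where
$\mathrm{logit}(p_{ij})=\alpha_i+\beta_j$ and
$|p_{ij}-1/2|\le\varepsilon_0/2$.
\item[{\rm (b)}] $X$ is uniformly distributed on $\cF_0$.
\end{enumerate}
Then, as $n\to\infty$, the probability that $X$ is regular tends to one,
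and $|\cC(X)|/|\cF^*(X)|\to1$ in probability.
\end{theorem}

\begin{theorem}
\label{thm:size}
Let $X$ be uniformly distributed on all $n\times n$ tables. For every
$\eta>0$ there is $A$ such that, for all large $n$, with probability at
least $1-\eta$,
\[
\frac1{An^2}\ \le\ \frac{|\cC(X)|}{|\cF(X)|}\ \le\
\max_{y\in\cF(X)}\frac{|\cC(y)|}{|\cF(X)|}\ \le\ \frac A{n^2}.
\]
Moreover, for large even $n$ the largest component of $\cF_0$ occupies a
fraction of $\cF_0$ between $n^{-4}/3$ and $C/n$, where $C$ is an
absolute constant.
\end{theorem}

These theorems are proved in Appendices \ref{app:random} and
\ref{app:size}. By Theorem \ref{thm:size} the ring-exchange model is
strongly fragmented, but only at a polynomial rate. By Corollary
\ref{cor:wide} and Theorem \ref{thm:random}, once wide moves are added, a
single component contains almost all of a typical fiber.

\section{Concluding remarks}
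\label{sec:remarks}

Our proofs are asymptotic. We have not estimated $\varepsilon_0$ and
$L_0$, and a random table has to be very large before it contains a
checkerboard of side $L_0$. In contrast, Theorem \ref{thm:twist} holds
for every size and every density. It shows that a Markov chain which uses
only adjacent moves cannot sample a binary fiber on which the twist is
not constant.

The density is restricted because we store the marginals as sparse
defects of the checkerboard. We do not know whether the twist remains the
only obstruction at low density. In the range covered by Theorem
\ref{thm:random} we expect the following. The different exponent for
$p\ne1/2$ is suggested by (\ref{eq:change}), whose right-hand side is
then typically proportional to the area of the move.

\begin{conjecture}
Let the entries of $X$ be independent with a fixed mean $p$, where
$0<|p-1/2|\le\varepsilon_0/2$. Then $|\cC(X)|/|\cF(X)|$ is of order
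$n^{-3}$ in probability.
\end{conjecture}

\begin{conjecture}
The largest component of $\cF_0$ occupies a fraction of order $n^{-2}$.
\end{conjecture}

\section*{Appendix}
\appendix

\section{Three lemmas on sparse arrays}
\label{app:sparse}

The lemmas in this section allow us to work with arbitrary integer arrays
in place of patterns, and to conserve $\tau$ only approximately.

\begin{lemma}
\label{lem:realize}
For every $N$ there are $N^*\ge N$ and $k^*(N)$ with the following
property. Let $v$ be an array with $\|v\|\le N$ on a rectangle $B$ with
both sides at least $k^*(N)$. Let $t$ be an integer with $|t|\le N$, and
let at most $N$ cells of $B$ be marked. Then there is a pattern on $B$
with at most $N^*$ defects, none of them marked, which has the line sums
of $v$ and has $\tau=\tau(v)+t$.
\end{lemma}

\begin{proof}
Write $v$ as a sum of $\|v\|$ terms $\sigma e_{ij}$ with $\sigma=\pm1$.
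Replace each term by
\begin{equation}
\label{eq:three}
\sigma(e_{ij'}+e_{i'j}-e_{i'j'}),
\end{equation}
which has the same line sums. If $\sigma=-(-1)^{i+j}$, take $i'-i$ and
$j'-j$ odd. Then all three signs are allowed in a pattern. If
$\sigma=(-1)^{i+j}$, take them even. Then only the last term has the
wrong sign, and we replace it by the first rule. We choose all auxiliary
lines distinct and disjoint from the marked cells and the support of $v$.
The result is a pattern with at most $5N$ defects, none of them marked.

Its value of $\tau$ differs from $\tau(v)+t$ by an amount bounded in
terms of $N$. By Proposition \ref{prop:strip} there is a neutral pattern
of bounded size whose $\tau$ is the required correction. If $k^*(N)$ is
large, an even translate of it fits in a clean unmarked rectangle of $B$.
We add it there and use Lemma \ref{lem:form}(a).
\end{proof}

We now fix the absolute constants
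\[
N_1=16^*,\qquad N_0=4N_1+2,\qquad N_2=2N_0+18,\qquad N_3=(4N_2)^*,
\]
\[
k=\max\{3,\ k^*(16),\ k^*(4N_2),\ M(4N_3)\}.
\]
An array is {\em $N$-sparse} if its restriction to every $k\times k$
square has norm at most $N$. In the rest of this section and in the next
one, $R$ is a rectangle of order $L$, and $L$ is larger than a suitable
absolute constant.

Cut the rows and the columns of $R$ into intervals of lengths between $k$
and $2k$. This divides $R$ into $F\ge L^2/(4k^2)$ {\em blocks}. An
$N$-sparse array has norm at most $4N$ on each block, and a $k\times k$
square meets at most four blocks. Let $v$ be an array on $R$ and let an
integer $t_B$ be given for each block $B$. We say that a pattern $\xi$
{\em represents} $(v,(t_B))$ if, for each $B$, the restriction $\xi|_B$
has the line sums of $v|_B$ and $\tau(\xi|_B)=\tau(v|_B)+t_B$. In this
case $\xi$ has the line sums of $v$. Replacing one block at a time and
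using Lemma \ref{lem:form}(a), we also obtain
\begin{equation}
\label{eq:represent}
\tau(\xi)=\tau(v)+\sum_Bt_B .
\end{equation}

\begin{lemma}
\label{lem:path}
Let $v_0,\dots,v_m$ be $N_2$-sparse arrays on $R$ such that consecutive
arrays differ by an adjacent move and $|\tau(v_l)-\tau(v_0)|<F$ for all
$l$. If $v_0$ and $v_m$ are patterns and $\tau(v_0)=\tau(v_m)$, then they
are connected.
\end{lemma}

\begin{proof}
In this proof all patterns have at most $N_3$ defects in each block, and
$|t_B|\le4N_2$. By Lemma \ref{lem:realize} every pair $(v_l,(t_B))$ is
represented by such a pattern, which can be chosen block by block.

Call a $2\times2$ group of neighboring blocks a window. Suppose that two
patterns have the same signature and differ only in a window. By Lemma
\ref{lem:form}(a) their restrictions to the window have the same
signature. Hence they are connected by Theorem \ref{thm:local}. This
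allows us to change the representative in one block, and to transfer one
unit of $t_B$ to a neighboring block. Two vectors $(t_B)$ with the same
sum are related by such transfers: arrange the blocks along a path and
push all units as far as possible towards its beginning. Therefore the
patterns which represent some $(v_l,(t_B))$ with
$\sum t_B=\tau(v_0)-\tau(v_l)$ lie in one component $\cC_l$.

Take a window containing the support of $v_{l+1}-v_l$, and a block $B_0$
in it. Since $|\tau(v_0)-\tau(v_l)|<F$, we can choose $(t_B)$ for $v_l$
with $t_{B_0}=0$. For $v_{l+1}$ use the same numbers, except that
$t_{B_0}=\tau(v_l)-\tau(v_{l+1})$. By Lemma \ref{lem:form}(b) this number
has absolute value at most $N_2+2$. The two representatives can be chosen
to agree outside the window, and they have the same signature by
(\ref{eq:represent}). Hence $\cC_l=\cC_{l+1}$. Finally $v_0\in\cC_0$ and
$v_m\in\cC_m$.
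\end{proof}

\begin{lemma}
\label{lem:store}
Let $Q$ be a square of side at least $L/4$ and let
$1\le P\le L^2/(3600k^2)$. There are basic moves
$U_1,\dots,U_P,V_1,\dots,V_P$ in $Q$ with disjoint supports, such that
the union of the supports meets every $k\times k$ square at most once,
and such that the arrays
\[
b_q=U_1+\dots+U_P+\sgn(q)(V_1+\dots+V_{|q|}),\qquad |q|\le P,
\]
satisfy $|\tau(b_q)+2Pq|\le4P$. Also $|\tau(U_1+\dots+U_p)|\le2P$ for
$p\le P$.
\end{lemma}

\begin{proof}
Let $\lambda=\lfloor L/50\rfloor$ and take a corner of $Q$ as the origin,
so that $[0,12\lambda]^2\subset Q$. We use moves of the form
(\ref{eq:basic}) for which $(i_2-i_1)/2$ and $(j_2-j_1)/2$ are multiples
of $k$ in $[3\lambda,4\lambda]$. There are at least $P$ such shapes. Let
the $U_p$ be distinct moves of this kind centered at
$(4\lambda,4\lambda)$, and let the $V_p$ be their translates centered at
$(8\lambda,8\lambda)$. Any two corners differ by at least $k$ in some
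coordinate.

If $u,u'$ are distinct and concentric, then $w^u$ is constant on the four
corners of $u'$. So $\langle u,u'\rangle=0$ by Lemma \ref{lem:form}(b).
The corner $(i_2,j_2)$ of each $U_p$ lies in the interior of the
rectangle of each $V_{p'}$, and its other corners lie outside that
rectangle. So $\langle U_p,V_{p'}\rangle=-2$. The estimates now follow
from (\ref{eq:tau}), since each basic move has $0\le\tau\le2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{app:main}

Put $\gamma=10^{-5}k^{-2}$ and $\delta=\gamma/10$. In this section we
describe positions in $R$ by coordinates relative to its upper left
corner. A pattern on $R$ is {\em admissible} if it is $N_0$-sparse, has
at most $\delta L^2$ defects, and is clean on the square
$Q(R)=[0.6L,0.9L]^2$. It is {\em standard} if it is $4N_1$-sparse, has at
most $\delta L^2/2$ defects, and is clean wherever both coordinates are
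at least $L/2$. We proceed in three steps.

\bigskip\noindent
{\bf Step 1.}\quad {\em Two admissible patterns $\xi,\eta$ on $R$ with
the same signature are connected.}

The neutral array $\eta-\xi$ is a sum, without cancellation of signs, of
cycles
\[
c=\sum_{s=1}^r(e_{i_sj_s}-e_{i_sj_{s+1}}),\qquad j_{r+1}=j_1,
\]
with distinct rows $i_s$ and distinct columns $j_1,\dots,j_r$. For such a
cycle put
\[
c_t=\sum_{s\le t}e_{i_sj_s}-\sum_{s<t}e_{i_sj_{s+1}}-e_{i_tj_1}.
\]
Then $c_1=0$, $c_r=c$, and $c_{t+1}-c_t$ is a basic move. Adding the
cycles one after another in this way, we obtain arrays
$v_0=\xi,v_1,\dots,v_m=\eta$ in which consecutive terms differ by a basic
move. Each $v_l$ is the sum of an array lying entrywise between $\xi$ and
$\eta$ and an array of norm at most one.

Let $P=\lceil\gamma L^2\rceil$ and apply Lemma \ref{lem:store} to $Q(R)$.
We have $\|v_l\|\le2\delta L^2+1\le P/4$. Let $q_l$ be an integer nearest
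to $(\tau(v_l)-\tau(\xi))/(2P)$. By (\ref{eq:tau}),
\[
q_0=q_m=0,\qquad |q_l|\le P,\qquad |q_{l+1}-q_l|\le2 .
\]
The restriction of $v_l$ to $Q(R)$ has norm at most one. Hence Lemma
\ref{lem:form}(a) gives $|\langle v_l,b_{q_l}\rangle|\le8P$, and
\[
|\tau(v_l+b_{q_l})-\tau(\xi)|\le P+4P+8P=13P .
\]
Consider the list
\[
\xi,\ \xi+U_1,\ \xi+U_1+U_2,\ \dots,\ v_0+b_{q_0},\ v_1+b_{q_1},\
\dots,\ v_m+b_{q_m},\ \dots,\ \eta+U_1,\ \eta .
\]
Every term is $(2N_0+2)$-sparse, has norm at most $9P$, and has $\tau$
within $13P$ of $\tau(\xi)$. Consecutive terms differ by at most three
basic moves.

A basic move is the sum of the adjacent moves of the same sign inside its
rectangle. If we add these row by row, each partial sum is a sum of at
most two basic moves. So we can refine the list to a sequence with
adjacent steps, in which every array is within distance $16$ of a term of
the list. These arrays are $N_2$-sparse, and their values of $\tau$
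differ from $\tau(\xi)$ by at most
\[
13P+16\cdot9P+256\le200P<F .
\]
Now Lemma \ref{lem:path} applies.

\bigskip\noindent
{\bf Step 2.}\quad {\em There is an absolute constant $\varepsilon>0$
with the following property. Let $r_i,c_j,t$ be integers with
\[
\sum_ir_i=\sum_jc_j,\qquad |r_i|,|c_j|\le\varepsilon L,\qquad
|t|\le\varepsilon L^4 ,
\]
and let two cells of $R$ be marked. Then there is a standard pattern on
$R$ with row sums $r_i$, column sums $c_j$ and $\tau=t$, which is clean
at the marked cells.}

We take $\varepsilon$ small in terms of $k$ and $N_1$. First we construct
an array $v$ with the given line sums. Give the row $i$ a total of
$|r_i|$ tokens with the sign of $r_i$. Give the column $j$ a total of
$|c_j|$ tokens with the sign of $-c_j$. Match the positive tokens with
the negative ones. For each pair we add one of the following terms.
\begin{itemize}
\setlength{\itemsep}{0pt}
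\item For two rows $i_1,i_2$ we add $\pm(e_{i_1j'}-e_{i_2j'})$.
\item For two columns $j_1,j_2$ we add $\pm(e_{i'j_1}-e_{i'j_2})$.
\item For a row $i$ and a column $j$ we add the array (\ref{eq:three}).
\end{itemize}
With the appropriate signs, the sum $v$ has the required line sums for
any choice of the auxiliary lines $i',j'$. The terms contain at most
$4\varepsilon L^2$ unit arrays in total.

We choose the auxiliary lines one at a time among the first $L/10$ rows
or columns. We require that the chosen line so far contains fewer than
$\sqrt\varepsilon L$ units. This excludes at most $4\sqrt\varepsilon L$
lines, and it ensures that no line ever contains more than
$3\sqrt\varepsilon L$ units. We also require that no new unit lies in a
common $k\times k$ square with a unit of an earlier term. Each choice of
a line determines the position of at most two units (in (\ref{eq:three})
choose $i'$ first). So this excludes at most
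$2(2k)^2\cdot3\sqrt\varepsilon L$ further lines. For small $\varepsilon$
a choice is always possible. The resulting array $v$ is $3$-sparse and is
supported in the union of the first $L/10$ rows and the first $L/10$
columns.

Next let $P=\lceil\sqrt\varepsilon L^2\rceil$ and apply Lemma
\ref{lem:store} to the square $[0.15L,0.45L]^2$, on which $v$ vanishes.
Since $|t-\tau(v)|\le2\varepsilon L^4\le2P^2$, there is $q$ with
\[
|t-\tau(v+b_q)|\le5P .
\]
At least $L^2/(40k^2)\ge5P$ blocks meet the first $L/10$ rows. Choose
$t_B\in\{0,\pm1\}$, nonzero only on at most $5P$ of these blocks, so that
$\sum t_B=t-\tau(v+b_q)$. The array $v+b_q$ has norm at most $16$ on each
block. We represent $(v+b_q,(t_B))$ by Lemma \ref{lem:realize} with
$N=16$, avoiding the marked cells and leaving a block clean when both the
array and $t_B$ vanish on it. By (\ref{eq:represent}) the resulting
pattern has the required signature. It is $4N_1$-sparse and has at most
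$N_1(4\varepsilon L^2+13P)\le\delta L^2/2$ defects. Each defect has a
coordinate at most $0.45L+2k<L/2$. Hence the pattern is standard.

\bigskip\noindent
{\bf Step 3.}\quad {\em Let $\varepsilon_0=\varepsilon/10$ and let $L_0$
be large. Then the pattern $\xi$ of a regular table is connected to an
admissible pattern.}

We show by induction along the chain in Definition \ref{def:regular} that
$\xi|_R$ is connected within $R$ to an admissible pattern. On $R_0$ the
pattern is zero, hence admissible. Suppose that the claim holds for $R$,
of order $L$, and let $R'$ be the next rectangle. By symmetry we may
assume that a column is added.

Since $R$ is balanced, the sum of $\xi$ over consecutive cells in a line
of $R$ is at most $2\varepsilon_0L$ in absolute value. From
\[
\inv(\xi|_R)=\sum_{i,j}\xi_{ij}\sum_{i'>i}
\Big(\sum_{j'<j}\xi_{i'j'}\Big),
\]
where all indices range over $R$, we obtain
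\begin{equation}
\label{eq:small}
|\tau(\xi|_R)|\le3\varepsilon_0L^4 .
\end{equation}
Let $S$ be the signature of $\xi|_{R'}$ and let $y$ be any filling of the
added column. The signature $S(y)$ has the column sums of $\xi|_R$. Its
row sums differ from those of $\xi|_R$ by at most one, and its value of
$\tau$ differs from $\tau(\xi|_R)$ by $O(L^3)$. So Step 2 applies to
$S(y)$. A standard pattern with two further defects on the boundary of
$R$ is admissible. Together with Step 1, this shows that the set $\cP$ of
admissible patterns on $R$ satisfies the assumptions of Lemma
\ref{lem:extend} with $s=1$.

Let $c$ be the sum of $\xi$ over the added column. Since $R'$ is balanced
and $\varepsilon$ is small, $2k|c|\le L$. Hence there is a filling $y$
with exactly $|c|$ defects at mutual distances at least $2k$. Let $u$ be
a standard pattern on $R$ with signature $S(y)$. By the inductive
assumption and Lemma \ref{lem:extend}, $\xi|_{R'}$ is connected to $u+y$.
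This pattern is $(4N_1+1)$-sparse and has at most $\delta L^2$ defects.
It is clean on $Q(R')$, because the relative coordinates in $R$ and $R'$
differ by at most one. So it is admissible on $R'$, which completes the
induction.

\bigskip
Steps 1 and 3 show that regular tables with the same line sums and twist
are connected. The converse follows from Theorem \ref{thm:twist}. This
proves Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:wide}]
Let $R=\{1,\dots,n\}^2$ and $L=n$. In the $k\times k$ square at the lower
right corner of $R$ choose a $2\times3$ rectangle. Let $p$ and $p'$ be
the patterns of the tables
\[
\begin{pmatrix}0&0&1\\1&0&0\end{pmatrix},\qquad
\begin{pmatrix}1&0&0\\0&0&1\end{pmatrix}
\]
on this rectangle. Apply Lemma \ref{lem:realize} with $N=16$ to $-p$ on
the square, with these six cells marked. Adding the result to $p$ and to
$p'$ gives neutral patterns $g,g'$ with at most $N_1+6\le N_0$ defects.
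They differ by a wide move, and $\tau(g')=\tau(g)+1$ by
(\ref{eq:change}).

Fix the line sums of the pattern of a regular table. For
$|t|\le\varepsilon L^4$ let $u_t$ be a standard pattern with these line
sums and with $\tau=t$. Then $u_t+g$ and $u_t+g'$ are admissible and
differ by a wide move. Their values of $\tau$ are $t+\tau(g)$ and
$t+\tau(g)+1$. By Step 1, adjacent and wide moves therefore connect all
admissible patterns with these line sums and with
$|\tau|\le3\varepsilon_0L^4$. The corollary follows from Step 3 and
(\ref{eq:small}).
\end{proof}

\section{Proof of Theorem \ref{thm:random}}
\label{app:random}

We use the inequality of \cite{hoeffding}. A sum of $m$ variables with
values in $[0,1]$, which are independent or are sampled without
replacement, deviates from its mean by at least $d$ with probability at
most $2\exp(-2d^2/m)$.

First consider case (a). For large $L$, each sum in Definition
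\ref{def:regular} has a mean of absolute value at most
$3\varepsilon_0L/4$. This remains true if we condition on $X=\chi$ on
some square. In either situation a given rectangle of order $L$ is
unbalanced with probability at most
\[
\pi_L=4(L+1)^3\exp(-\varepsilon_0^2L/16).
\]
Fix a large $L_1\ge L_0$ with $\sum_{L\ge L_1}2\pi_L\le1/2$, and let
$s=\lceil\log^2n\rceil$. By a union bound, with probability $1-o(1)$ all
rectangles of order at least $s$ are balanced.

Take $\lfloor n/s\rfloor^2$ disjoint squares of side $s$. In each of them
fix a chain which starts from a corner square of side $L_1$ and adds
columns and rows alternately. Call the square a seed if $X=\chi$ on the
corner square and all members of the chain are balanced. These events are
independent, and each has probability at least $4^{-L_1^2}/2$. Hence
\begin{equation}
\label{eq:seed}
\Pr(\mbox{there is no seed})\le\exp(-cn^2/\log^4n)
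\end{equation}
for a constant $c>0$. The chain of a seed can be continued to the whole
table. Thus $X$ is regular with probability $1-o(1)$.

Now consider case (b). Some fiber of $(n/2)\times(n/2)$ tables has at
least $2^{n^2/4}(n+1)^{-n}$ elements. Take any four of its elements,
place two of them as diagonal blocks, and place the complements of the
other two as off-diagonal blocks. This gives a table in $\cF_0$.
Therefore
\begin{equation}
\label{eq:central}
|\cF_0|\ge2^{n^2}(n+1)^{-4n}.
\end{equation}
By (\ref{eq:seed}) for $p_{ij}=1/2$, almost every table in $\cF_0$ has a
seed. Since $\cF_0$ is invariant under permutations of rows and of
columns, each line of $X$ is a uniformly random vector with $n/2$ ones.
So the bound $\pi_L$ and the union bound still hold, and $X$ is regular
with probability $1-o(1)$.

In both cases $X$ is uniformly distributed on $\cF^*(X)$ given its line
sums and twist. Hence the expected proportion of non-regular tables in
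$\cF^*(X)$ tends to zero. If $X$ is regular, then $\cC(X)$ contains all
regular tables of $\cF^*(X)$ by Theorem \ref{thm:main}. This proves the
theorem.

\section{Proof of Theorem \ref{thm:size}}
\label{app:size}

Write $\zeta_{ij}=X_{ij}-1/2$. The letters $c$ and $C$ denote positive
absolute constants.

\bigskip\noindent
{\bf Lower bound.}\quad The pattern of $X$ is $\zeta+\psi$, where
$\psi_{ij}=(-1)^{i+j}/2$. The sum of $\psi$ over any rectangle is at most
$1/2$ in absolute value. Hence $\tau(X-\chi)$ is the sum of a constant, a
linear form in $\zeta$ with bounded coefficients, and $\inv(\zeta)$. Its
variance is therefore at most $Cn^4$. For $K\ge1$, with probability at
least $1-C/K^2$ it lies in a fixed set of at most $3Kn^2$ integers. In
any fiber, those values in this set which have conditional probability
less than $1/(K^2n^2)$ have total conditional probability at most $3/K$.
Thus
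\[
\Pr\Big(\frac{|\cF^*(X)|}{|\cF(X)|}<\frac1{K^2n^2}\Big)
\le\frac C{K^2}+\frac3K .
\]
The lower bound now follows from Theorem \ref{thm:random}.

\bigskip\noindent
{\bf Upper bound.}\quad We use the Fourier method for concentration
functions, as in \cite{halasz}. Let $m=\lfloor n/2\rfloor$. For
$1\le\alpha,\beta\le m$ let $u_{\alpha\beta}$ be the move
(\ref{eq:basic}) in the rows $m+1-\alpha$, $n-m+\alpha$ and the columns
$m+1-\beta$, $n-m+\beta$. These moves are concentric and have disjoint
supports. Let $Y_{\alpha\beta}$ be the sum of $\zeta$ over the support of
$u_{\alpha\beta}$. Call $(\alpha,\beta)$ active if one of
$\pm u_{\alpha\beta}$ can be added to $X$. This has probability $1/8$ and
implies $Y_{\alpha\beta}=0$.

Let $\cG$ be the $\sigma$-field generated by the set of active pairs and
by the entries of $X$ outside their supports. The line sums are
$\cG$-measurable. Given $\cG$, the active pairs take their two possible
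states independently and with equal probabilities. Put
\[
a_{\alpha\beta}=2\sum_{i,j}w^{u_{\alpha\beta}}_{ij}\zeta_{ij}.
\]
The weight $w^{u_{\alpha\beta}}$ is constant on the support of each
$u_{\alpha'\beta'}$, so $a_{\alpha\beta}$ is $\cG$-measurable. By
(\ref{eq:change}) it is an integer if $(\alpha,\beta)$ is active.
Moreover, given $\cG$,
\begin{equation}
\label{eq:linear}
T(X)=\mbox{const}-\sum_{(\alpha,\beta)\ \mathrm{active}}
a_{\alpha\beta}\,\omega_{\alpha\beta},
\end{equation}
where the $\omega_{\alpha\beta}$ are independent and uniform on
$\{0,1\}$. Fourier inversion and $|\cos y|\le\exp(-\frac12\sin^2y)$ give
\begin{equation}
\label{eq:fourier}
\max_t\Pr(T(X)=t\mid\cG)\le2\int_0^{1/2}
\exp\Big(-\frac12\sum_{\mathrm{active}}
\sin^2(\pi\theta a_{\alpha\beta})\Big)\,d\theta .
\end{equation}

Fix $\theta\in(0,1/2]$ and let $s=\lceil\theta^{-1/2}\rceil$. Then
$s\ge2$ and $1\le s^2\theta\le4$. For a pair $(\alpha,\beta)$ consider
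\[
D=a_{\alpha\beta}-a_{\alpha+s,\beta}-a_{\alpha,\beta+s}
+a_{\alpha+s,\beta+s},
\]
and let $\cal A$ be the event that these four pairs are active. If $n$ is
odd, the contributions of the middle row and the middle column cancel in
$D$. Hence $D$ is a linear combination of the independent variables $Y$
indexed by $[\alpha,\alpha+s]\times[\beta,\beta+s]$. The coefficients are
$2$ in the interior, $1/2$ at the corners, and $1$ on the rest of the
boundary. Since $\mathrm E\,e^{2\pi\mathrm iyY}=\cos^4(\pi y)$,
\[
\mathrm E[\sin^2(\pi\theta D)\mid{\cal A}]
=\frac12\Big(1-(\cos2\pi\theta)^{4(s-1)^2}(\cos\pi\theta)^{16(s-1)}\Big)
\ge c\,\theta^2s^2 .
\]
Here we use the first cosine for $\theta\le1/4$ and the second one for
$\theta>1/4$. We also have $\mathrm E\,D^4\le Cs^4$.

Take $\lfloor m/(2s)\rfloor^2$ disjoint boxes of side $2s$ in
$\{1,\dots,m\}^2$. Each box splits into $s^2$ sets of four pairs as
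above. Let $W$ be the sum of $1_{\cal A}\sin^2(\pi\theta D)$ over these
sets. The variables $W$ of different boxes are independent, and
\[
\mathrm E\,W\ge c\,\theta^2s^4\ge c,\qquad
\mathrm E\,W^2\le C\theta^4s^8\le C .
\]
By the Paley--Zygmund inequality, $\Pr(W\ge c)\ge c$ for a smaller $c$.
Hence $\mathrm E\,e^{-W/8}\le e^{-c}$. On $\cal A$, the number
$\sin^2(\pi\theta D)$ is at most four times the sum of the four
corresponding terms $\sin^2(\pi\theta a)$. So the expectation of the
integrand in (\ref{eq:fourier}) is at most
\[
\exp\big(-c\lfloor m/(2s)\rfloor^2\big)\le C\exp(-cn^2\theta).
\]
The twist is constant on each component and the fiber is
$\cG$-measurable. Integrating over $\theta$, we conclude that
\[
\mathrm E\max_{y\in\cF(X)}\frac{|\cC(y)|}{|\cF(X)|}
\le\mathrm E\max_t\Pr(T(X)=t\mid\cG)\le\frac C{n^2}.
\]
The upper bound follows from Markov's inequality.

\bigskip\noindent
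{\bf The fiber $\cF_0$.}\quad By (\ref{eq:tau}) the twist takes at most
$2n^4+1$ values on $\cF_0$. Almost all tables in $\cF_0$ are regular, so
Theorem \ref{thm:main} gives the lower bound $n^{-4}/3$.

For the upper bound take $s=2$ in the construction above. Under the
uniform distribution on all tables, each box contains four active pairs
with $D\ne0$ with probability at least $c$, independently of the other
boxes. Hence, outside a $\cG$-measurable event of probability at most
$e^{-cn^2}$, at least $cn^2$ coefficients in (\ref{eq:linear}) are
nonzero. By (\ref{eq:central}) the same holds conditionally on the
$\cG$-measurable event $X\in\cF_0$. By \cite{erdos}, a sum of $N$ nonzero
numbers with independent uniform signs takes any given value with
probability at most $CN^{-1/2}$. Therefore each value of the twist is
taken on a fraction at most $C/n$ of $\cF_0$. This completes the proof.

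\end{document}
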